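\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremLW}{Theorem LW}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\sd}{\succeq_{SD}}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\ntl}{\ntrianglelefteq}
\newcommand{\PX}{\mathcal P(X)}

\begin{document}
\title{Mean Field Equilibrium: Uniqueness Without a Complete Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Light and Weintraub proved that a monotone stochastic game has at most one mean field equilibrium (MFE) if its population states are completely ordered. In applications this means that players interact through a single number. We give three results on games without such an order. First, we extend their theorem on a general state space: each pair of population states need only be compared on some subset of states, which may depend on the pair. Second, for quality ladders we find a condition on the profit function, stated in terms of sign changes, that gives uniqueness for every discount factor and for interactions of any dimension. Third, we prove that this is the weakest such condition that is invariant under monotone relabelings of states, and that it no longer suffices when the state can move by two steps. As an application, the quality ladder model with random coefficients logit demand has a unique MFE.
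\end{quote}

\section{Introduction}

In a mean field equilibrium (MFE), every player optimizes against a fixed distribution of rivals' states, and the resulting behavior reproduces that distribution. The concept is widely used to study industries with many firms \citep{wbv}. Counterfactuals computed from it are unambiguous only when the equilibrium is unique.

The basic uniqueness theorem in discrete time is due to \citet{lw}, whom we abbreviate as LW. It assumes that a player's next state increases with her current state and decreases with the population state. It also assumes that any two population states can be ranked. LW note that this last assumption can be restrictive, and without it they conclude only that no equilibrium lies strictly above another. The assumption fails in simple cases. If firms sell to two groups of consumers who value quality differently, then a change in the population can raise the return to quality for weak firms and lower it for strong ones.

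This paper removes the assumption, and determines what must replace it in the standard quality ladder setting. We describe the results and the related work in turn.

\textbf{Uniqueness on a general state space.} Theorem \ref{th:general} replaces the complete order by a comparison on a subset of states, chosen separately for each pair of population states. Taking the whole space gives the theorem of LW. The closest later result that we know is Theorem 1 of \citet{light23}, which allows stochastic orders other than first order dominance but keeps a real-valued aggregator. \citet{light25} and \citet{dlt} allow several aggregators and focus on computation. Other criteria require contraction \citep{butkovsky}, a nonsingular Jacobian \citep{neumann}, or heavy discounting \citep{cc}.

\textbf{Uniqueness from primitives.} Our main result, Theorem \ref{th:ladder}, concerns ladder games, in which the state moves by at most one step per period, as in \citet{pm}. Changing the population state changes the vector of marginal profits. The assumptions of LW on profits imply that this change has one sign. We allow it to change sign many times, and only compare its sign changes with those of the slope of the likelihood ratio of the two population states. We call this the \emph{alternation condition}. For pairwise interactions, the assumptions of LW say that a certain matrix of cross differences is nonnegative and has rank at most one. The alternation condition says that all its minors are nonnegative, and allows any rank. To our knowledge, the resulting uniqueness theorem for random coefficients logit demand (Corollary \ref{cor:logit}) is new even with two types of consumers.

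\textbf{Necessity.} The alternation condition is necessary and sufficient for uniqueness in all ladder games obtained from a given profit function by monotone relabeling (Theorem \ref{th:nec}). For competition in several markets we obtain an exact criterion without relabeling, outside a null set of models. In the same class, with at least two markets and four states, steps of size two produce multiple equilibria, although every hypothesis of LW except completeness holds (Theorems \ref{th:markets} and \ref{th:mult}). So completeness cannot simply be deleted, and the restriction to ladders is needed. These examples satisfy the monotonicity condition of \citet{ll}. That condition does give a unique discounted stationary equilibrium for Brownian dynamics with quadratic control costs \citep[Proposition 3.2]{hofer}.

The stochastic comparison in the proof of Theorem \ref{th:general} is that of LW. Counting sign changes is the classical variation diminishing method \citep{gk,karlin}, whose link with birth and death chains goes back to \citet{km}. Lemmas \ref{lem:resolvent}, \ref{lem:tail} and \ref{lem:tn} are forms of classical facts, and we include their short proofs. What we add is the use of this method around the whole equilibrium loop, including the players' nonlinear optimization, together with the converse results.

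\section{The Model}

\subsection{Stochastic Game Model and Mean Field Equilibrium}

\textit{States and actions.} The state space $X$ is a compact metric space with a closed partial order. Feasible actions are given by a continuous correspondence $\Gamma(x)\subseteq\mathbb R^q$ with nonempty compact values. A \emph{population state} is an element of $\PX$, the set of probability measures on $X$ with the weak topology.

\textit{Dynamics and payoff.} A player in state $x$ who takes action $a$ against the population state $s$ earns $\pi(x,a,s)$. Her next state has law $p(\cdot\mid x,a,s)$. Both $\pi$ and $p$ are continuous, and the discount factor is $\beta\in(0,1)$. This includes the transitions of LW, which are generated by a function of a random shock.

\textit{Equilibrium.} The value function solves
\[
V(x,s)=\max_{a\in\Gamma(x)}\Big\{\pi(x,a,s)+\beta\int V(y,s)\,p(dy\mid x,a,s)\Big\},
\]
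and $G(x,s)$ is the set of maximizers. Like LW, we consider games in which $G$ is single-valued; Appendix \ref{app:ext} relaxes this. We write $g(x,s)$ for the optimal action, which is continuous by the maximum theorem, and $Q_s(x,\cdot)=p(\cdot\mid x,g(x,s),s)$. A population state $s$ is an \emph{MFE} if $sQ_s=s$.

The words increasing and decreasing are used in the weak sense. First order stochastic dominance is denoted by $\sd$. It is closed under weak limits \citep{kko} and antisymmetric \citep{kk}. A Markov kernel $R$ is \emph{increasing} if $R(x,\cdot)\sd R(y,\cdot)$ whenever $x\ge y$. It is \emph{ergodic} if $\theta R^n$ converges weakly to a limit that does not depend on the initial distribution $\theta$. The result that we extend is the following.

\begin{theoremLW}[{\citealp[Theorem 1]{lw}}]
Let $\succeq$ be a binary relation on $\PX$ such that equivalent population states give the same payoffs and transitions. Suppose that
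(a) every $Q_s$ is increasing and ergodic;
(b) $s_2\succeq s_1$ implies $Q_{s_1}(x,\cdot)\sd Q_{s_2}(x,\cdot)$ for all $x$;
(c) $s_1\sd s_2$ implies $s_1\succeq s_2$;
(d) $G$ is single-valued; and
(e) $\succeq$ is complete.
Then there is at most one MFE.
\end{theoremLW}

\subsection{Ladder Games}

In a \emph{ladder game}, $X=\{0,\dots,N\}$ and $\pi(x,a,s)=u(x,s)-c(x,a)$. We call $u$ the profit function. The state rises by one with probability $b(x,a)$, falls by one with probability $d(x,a)$, and otherwise stays put. Here $b(N,a)=d(0,a)=0$. The following assumption is part of the definition.

\begin{assumption}\label{as:ladder}
(i) $u$, $c$, $b$ and $d$ are continuous, and $d(x,a)>0$ for $x\ge1$.

(ii) $\big(b(x,a)-b(x,a')\big)\big(d(x,a)-d(x,a')\big)\le0$ for all $x$ and $a,a'\in\Gamma(x)$.
\end{assumption}

Part (ii) says that an action which makes a rise more likely does not make a fall more likely. We do not assume that $u$ is increasing or concave, or that $Q_s$ is increasing.

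\begin{example}\label{ex:pm}
In the technology of \citet{pm}, an investment $a\in[0,\bar a]$ has a positive linear cost and succeeds with probability $\psi(a)=\psi_0a/(1+\psi_0a)$, where $\psi_0>0$. Independently, quality depreciates with probability $\bar d\in(0,1)$. Thus $b(x,a)=(1-\bar d)\psi(a)$ for $x<N$ and $d(x,a)=\bar d(1-\psi(a))$ for $x>0$. The objective in the Bellman equation is affine in $\psi(a)$ apart from the cost, so it is strictly concave or strictly decreasing in $a$. Hence $G$ is single-valued for every $u$.
\end{example}

\section{Main Results}

Section \ref{sec:general} treats a general state space. Section \ref{sec:ladder} verifies its hypothesis from the primitives of a ladder game, and Section \ref{sec:nec} gives the converse. Proofs omitted from the text are in Appendix \ref{app:proofs}.

\subsection{Uniqueness on a General State Space}\label{sec:general}

Let $B\subseteq X$ be closed. Start the chain $Q_s$ at $x\in B$, and let $\tau$ be the first time $t\ge1$ at which it is in $B$. Let $Q_s^B(x,\cdot)$ be the law of $x_\tau$, with the convention $x_\tau=x$ if $\tau=\infty$. Put $R_s^B=\frac12(I+Q_s^B)$.

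\begin{definition}\label{def:sep}
A closed set $B$ \emph{separates} the ordered pair $(s_1,s_2)$ if $s_1(B)>0$, $s_2(B)>0$, and

(i) $R^B_{s_1}$ is increasing and ergodic on $B$;

(ii) $Q^B_{s_1}(x,\cdot)\sd Q^B_{s_2}(x,\cdot)$ for all $x\in B$;

(iii) $s_1(\cdot\mid B)$ does not stochastically dominate $s_2(\cdot\mid B)$.
\end{definition}

\begin{theorem}\label{th:general}
Suppose that $G$ is single-valued, and let $\mathcal S\subseteq\PX$. If any two distinct members of $\mathcal S$, taken in one of the two orders, are separated by some closed set, then $\mathcal S$ contains at most one MFE.
\end{theorem}

\begin{proof}
Suppose that $s_1$ and $s_2$ are MFEs and that $B$ separates $(s_1,s_2)$. Write $\theta_i=s_i(\cdot\mid B)$ and $R_i=R^B_{s_i}$.

We first recall why $\theta_iR_i=\theta_i$. Run the stationary chain with kernel $Q_{s_i}$ and marginal $s_i$. For a Borel set $C\subseteq B$, split the event $\{x_n\in C\}$ according to the last visit to $B$ before time $n$. This gives
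\[
s_i(C)\ge\sum_{t=1}^n\int_B{\Pr}_x(\tau=t,\ x_t\in C)\,s_i(dx).
\]
By the Poincar\'e recurrence theorem, $\tau$ is almost surely finite for $s_i$-almost every $x\in B$. Letting $n\to\infty$, we get $\theta_i(C)\ge\theta_iQ^B_{s_i}(C)$. Both sides are probability measures, so they are equal.

By (ii), $\theta_2R_1\sd\theta_2R_2=\theta_2$. Since $R_1$ is increasing, $\theta_2R_1^n\sd\theta_2$ for all $n$. Since $R_1$ is ergodic and fixes $\theta_1$, the left side converges to $\theta_1$. Hence $\theta_1\sd\theta_2$, contrary to (iii).
\end{proof}

Theorem LW is the case $B=X$. Indeed, (a) gives (i), because $\theta(R_s^X)^n$ is a binomial average of the measures $\theta Q_s^k$. Given two distinct population states, use (e) to label them so that $s_2\succeq s_1$. Then (b) gives (ii). If $s_1\not\succeq s_2$, then (c) gives (iii). If $s_1\succeq s_2$, then (ii) holds in both orders, and antisymmetry gives (iii) in one of them.

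Theorem \ref{th:general}, like Theorem LW, refers to the optimal strategy. The substantial task is to find the separating sets from the primitives.

\subsection{Uniqueness in Ladder Games}\label{sec:ladder}

For $e=0,\dots,N-1$, the \emph{edge} $e$ joins the states $e$ and $e+1$, and $\Delta f(e)=f(e+1)-f(e)$. When two population states $s_1,s_2$ are given, the prefix $\delta$ denotes the value under $s_1$ minus the value under $s_2$. We write
\[
\delta u=u(\cdot,s_1)-u(\cdot,s_2),\qquad w=\Delta\delta u,\qquad T(e)=\sum_{x>e}\big(s_1(x)-s_2(x)\big).
\]
Thus $w$ is the change in marginal profits and $T$ is the change in tail probabilities.

A \emph{pattern} is a sequence of alternating signs $\sigma=(\sigma_1,\dots,\sigma_k)$, where $\sigma_j=\pm1$. It \emph{appears} in a vector $z$ if $\sigma_jz(i_j)>0$ for some $i_1<\dots<i_k$. We write $z\tl z'$ if every pattern that appears in $z$ also appears in $z'$. This relation is transitive. Also,
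\begin{equation}\label{eq:zero}
z\tl-z\quad\text{only if}\quad z=0,
\end{equation}
because the negative of the longest pattern in $z$ does not appear in $z$. To prove $z\tl z'$, it suffices to match each nonzero entry of $z$ with an entry of $z'$ of the same sign, without reversing the order of entries of opposite signs.

\begin{definition}
The profit function $u$ satisfies the \emph{alternation condition} if, for all distinct population states $s_1,s_2$ with full support,
\[
\Delta(s_1/s_2)\ntl w .
\]
\end{definition}

In words, $w$ is zero, or it has fewer sign changes than the slope of the likelihood ratio $s_1/s_2$, or it has equally many and starts with the opposite sign. Zero entries are ignored in this count.

\begin{theorem}\label{th:ladder}
Consider a ladder game in which $G$ is single-valued. If $u$ satisfies the alternation condition, then the game has a unique MFE.
\end{theorem}

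The idea is that a change in profits reaches the invariant distribution through the value function and then through the optimal actions, and none of these steps can create a new pattern. Two equilibria would therefore satisfy $\Delta(s_1/s_2)\tl w$. Three lemmas make this precise.

\begin{lemma}\label{lem:resolvent}
If a kernel $R$ on $\{0,\dots,N\}$ moves by at most one step, then $\Delta f\tl\Delta(f-\beta Rf)$ for every function $f$.
\end{lemma}

\begin{proof}
Let $h=f-\beta Rf$, and let $[x,y]$, with $x<y$, be a maximal interval on which $f$ is strictly increasing. Then $f(y)$ is at least the value of $f$ at the neighbors of $y$, and $f(x)$ is at most its value at the neighbors of $x$. Hence
\[
h(y)\ge(1-\beta)f(y)>(1-\beta)f(x)\ge h(x),
\]
so $\Delta h>0$ on some edge of $[x,y]$. The decreasing case is symmetric. Distinct intervals of these two kinds share no edge, which gives the required matching.
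\end{proof}

\begin{lemma}\label{lem:revealed}
Let $X$ be finite, let $\pi=u-c$, and suppose that $p$ does not depend on $s$. Let $Q_i$ be the kernel of an optimal stationary strategy against $s_i$, possibly randomized, and let $v=V(\cdot,s_1)-V(\cdot,s_2)$. Then
\[
(Q_1-Q_2)v\ge0\qquad\text{and}\qquad\delta u=v-\beta Rv,
\]
where each row of $R$ is a convex combination of the corresponding rows of $Q_1$ and $Q_2$. If $G$ is single-valued, the inequality is strict at every state where these rows differ.
\end{lemma}

\begin{proof}
Use the second strategy in the Bellman equation for $s_1$, and subtract the Bellman equation for $s_2$. This gives $v\ge\delta u+\beta Q_2v$. Symmetrically, $v\le\delta u+\beta Q_1v$. So at each state $v-\delta u$ lies between $\beta Q_2v$ and $\beta Q_1v$. If $G$ is single-valued, both inequalities are strict where the two actions differ.
\end{proof}

In a ladder game, let $b_i(x)$ and $d_i(x)$ be the probabilities of a rise and a fall under $Q_i$. Then
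\begin{equation}\label{eq:revealed}
(Q_1-Q_2)v(x)=\delta b(x)\,\Delta v(x)-\delta d(x)\,\Delta v(x-1),
\end{equation}
where the terms for nonexistent edges are zero. Call the edge $e$ \emph{raised} if $\delta b(e)>0$ or $\delta d(e+1)<0$. Call it \emph{lowered} if $\delta b(e)<0$ or $\delta d(e+1)>0$. An edge can be both.

\begin{lemma}\label{lem:policy}
Suppose that $G$ is single-valued. If a vector $z$ is positive only on raised edges and negative only on lowered edges, then $z\tl w$.
\end{lemma}

\begin{proof}
By Assumption \ref{as:ladder}(ii), $\delta b(x)$ and $-\delta d(x)$ do not have opposite signs. Let $y(x)$ be their sum. If $z(e)\ne0$, then $y(e)$ or $y(e+1)$ has the sign of $z(e)$. Hence $z\tl y$. If $y(x)\ne0$, then \eqref{eq:revealed} is positive by Lemma \ref{lem:revealed}, so $\Delta v(x-1)$ or $\Delta v(x)$ has the sign of $y(x)$. Hence $y\tl\Delta v$. Finally, $\Delta v\tl w$ by Lemmas \ref{lem:resolvent} and \ref{lem:revealed}.
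\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ladder}]
The map $s\mapsto sQ_s$ is continuous, so an MFE exists by Brouwer's theorem. An invariant distribution of a ladder kernel satisfies $s(e)b(e)=s(e+1)d(e+1)$, and $d(e+1)>0$. Every MFE therefore lies in the set $\mathcal S$ of population states whose support has the form $\{0,\dots,n\}$. Take distinct $s_1,s_2\in\mathcal S$, and define
\[
\lambda(e)=s_1(e+1)s_2(e)-s_1(e)s_2(e+1).
\]
Then $\lambda\ne0$. We claim that $\lambda\ntl w$. With full supports this is the alternation condition, since $\lambda$ has the signs of $\Delta(s_1/s_2)$.

In general, let the supports end at $n_1$ and $n_2$, and assume by symmetry that $n_1\le n_2$. Give $s_2$ a small mass $t$ at every state above $n_2$. Above $n_1$, replace $s_1$ by a multiple of the modified $s_2$. The multiple is $t$ if $n_1<n_2$, and $s_1(n_1)/s_2(n_1)$ if $n_1=n_2$. After normalization, these measures have full support and converge to $s_1$ and $s_2$ as $t\to0$. For small $t$, the increments of their likelihood ratio have the signs of $\lambda$. If $\lambda\tl w$, they would violate the alternation condition, by continuity of $u$. This proves the claim.

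By Lemma \ref{lem:policy}, some edge $e$ has $\lambda(e)>0$ and is not raised, or has $\lambda(e)<0$ and is not lowered. Exchanging the labels if necessary, we obtain
\[
\lambda(e)<0,\qquad b_1(e)\ge b_2(e),\qquad d_1(e+1)\le d_2(e+1).
\]
Let $B=\{e,e+1\}$. The chain can reenter $B$ only at the state from which it left. So $Q^B_{s_i}$ moves up with probability $b_i(e)$ and down with probability $d_i(e+1)$, and part (ii) of Definition \ref{def:sep} holds. The kernel $R^B_{s_1}$ stays put with probability at least $1/2$ and moves down with positive probability, which gives (i). The inequality $\lambda(e)<0$ gives $s_i(B)>0$ and (iii). Now apply Theorem \ref{th:general}.
\end{proof}

The next proposition compares the alternation condition with the assumptions that LW place on profits in their oligopoly models. A matrix is \emph{totally nonnegative} if all its minors are nonnegative.

\begin{proposition}\label{prop:tn}
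(i) Suppose that a complete relation $\succeq$ satisfies (c) of Theorem LW, and that $s_1\succeq s_2$ implies $w\le0$. Then the alternation condition holds.

(ii) Suppose that for every pair $s_1,s_2$ we have $w=-MT$, where $M$ is a totally nonnegative matrix that may depend on the pair. Then the alternation condition holds.

(iii) Let $u(x,s)=u_0(x)+\sum_yk(x,y)s(y)$, and let $M(e,e')=-\Delta_x\Delta_yk(e,e')$. The alternation condition holds if and only if $M$ is totally nonnegative.
\end{proposition}

In the setting of (iii), the hypothesis of (i) forces $M$ to be nonnegative and of rank at most one, since every two-dimensional subspace contains a vector with entries of both signs.

\subsection{Necessity of the Alternation Condition}\label{sec:nec}

Let $Y=\{0,\dots,n\}$, and let $U:Y\times\mathcal P(Y)\to\mathbb R$ be continuous. A \emph{relabeling} of $U$ is a profit function on some $X=\{0,\dots,N\}$ of the form
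\[
u(x,s)=U\big(\alpha(x),\gamma s\big).
\]
Here $\alpha,\gamma:X\to Y$ are increasing, $\gamma$ is onto, and $\gamma s$ is the image of $s$ under $\gamma$. Thus $\alpha(x)$ is the level that matters for the firm's own profit, and $\gamma(x)$ is the level that matters for its rivals. The hypothesis of Proposition \ref{prop:tn}(i) is preserved by relabeling. Among conditions with this invariance, ours is the weakest that guarantees uniqueness in ladder games. This form of converse is in the spirit of \citet{ms}.

\begin{theorem}\label{th:nec}
Fix $\beta\in(0,1)$. The following are equivalent.

(i) $U$ satisfies the alternation condition.

(ii) Every ladder game with discount factor $\beta$ and single-valued $G$ whose profit function is a relabeling of $U$ has a unique MFE.
\end{theorem}

When (i) fails, the game that we construct has actions in $[0,1]$, transition probabilities affine in the action, and strictly convex quadratic costs.

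\section{Dynamic Oligopoly Models}

\subsection{Quality Ladders with Several Markets}

\textit{Markets.} Markets, or types of consumers, are indexed by $\theta$ in a compact metric space $\Theta$ with a finite Borel measure $\Lambda$. A firm in state $x\in\{0,\dots,N\}$ supplies $q_\theta(x)$ to market $\theta$. Total supply is $H_\theta(s)=\sum_xq_\theta(x)s(x)$.

\textit{Payoff.} The price in market $\theta$ is $P_\theta(H_\theta(s))$, where $P_\theta$ is decreasing. We assume that $q_\theta(x)$ is continuous in $\theta$ and that $P_\theta(h)$ is jointly continuous. The profit function is
\begin{equation}\label{eq:markets}
u(x,s)=\int_\Theta P_\theta\big(H_\theta(s)\big)\,q_\theta(x)\,\Lambda(d\theta).
\end{equation}
The capacity and logit profit functions of LW have this form with one market.

\begin{definition}
The markets are \emph{sign consistent} if, for every $k\le N$ and all $\theta_1,\dots,\theta_k$, the determinants $\det[\Delta q_{\theta_j}(e_i)]_{i,j=1}^k$ with $e_1<\dots<e_k$ are all nonnegative or all nonpositive.
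\end{definition}

For two markets with strictly increasing $q_1$ and $q_2$, this says that $\Delta q_2/\Delta q_1$ is monotone.

\begin{theorem}\label{th:markets}
If the markets are sign consistent, then \eqref{eq:markets} satisfies the alternation condition. Hence every ladder game with this profit function and single-valued $G$ has a unique MFE.
\end{theorem}

In the logit model of LW all consumers give quality the same weight $\theta$. If this weight varies across consumers, as in \citet{blp}, the limiting profit function becomes
\begin{equation}\label{eq:logit}
u(x,s)=\tilde c\int\frac{e^{\theta h(x)}}{\sum_ye^{\theta h(y)}s(y)}\,\Lambda(d\theta),
\end{equation}
where $\tilde c>0$ and $h(x)=\ln(1+x)$. We allow any strictly increasing $h$.

\begin{corollary}\label{cor:logit}
The quality ladder of Example \ref{ex:pm} with profit function \eqref{eq:logit} has a unique MFE, for every $\beta\in(0,1)$ and every compactly supported distribution $\Lambda$ on $\mathbb R$.
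\end{corollary}

\begin{proof}
Here $\Delta q_\theta(e)=\theta\int_{h(e)}^{h(e+1)}e^{\theta t}dt$. So $\det[\Delta q_{\theta_j}(e_i)]$ equals $\theta_1\cdots\theta_k$ times an integral of $\det[e^{\theta_jt_i}]$ over points $t_1<\dots<t_k$. This generalized Vandermonde determinant is positive when $\theta_1<\dots<\theta_k$. The markets are therefore sign consistent.
\end{proof}

We now turn to the converse. Let $\Theta=\{1,\dots,K\}$ with counting measure, and let $E$ be the $N\times K$ matrix $[\Delta q_\theta(e)]$. We say that $q$ is in \emph{general position} if no minor of $E$ vanishes and if
\[
\det\big[\,1,\ q_{\theta_1}(x_i),\dots,q_{\theta_k}(x_i)\,\big]_{i=0}^k\ne0
\]
for all distinct markets $\theta_1,\dots,\theta_k$ and distinct states $x_0,\dots,x_k$. This excludes a closed set of Lebesgue measure zero. When the $q_\theta$ are increasing, the natural order on population states is the incomplete one,
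\begin{equation}\label{eq:order}
s_1\succeq s_2\iff H_\theta(s_1)\ge H_\theta(s_2)\ \text{ for all }\theta.
\end{equation}

\begin{theorem}\label{th:mult}
Fix $\beta\in(0,1)$, and let $q_1,\dots,q_K$ be increasing and in general position.

(i) If the markets are not sign consistent, there is a ladder game with profit function \eqref{eq:markets} that has at least two MFEs.

(ii) If $K\ge2$ and $N\ge3$, there is a game with profit function \eqref{eq:markets}, in which the state moves by at most two steps, that has at least two MFEs.

In both cases the $P_\theta$ are affine and strictly decreasing, the action set is $[0,1]$, and hypotheses (a)--(d) of Theorem LW hold for the order \eqref{eq:order}.
\end{theorem}

For instance, let $K=2$, $q_1(x)=x$, and let $q_2$ be increasing. If $q_2$ is convex or concave, the MFE is unique in every ladder game with single-valued $G$. If it is neither, and $q$ is in general position, uniqueness can fail. Every profit function \eqref{eq:markets} is monotone in the sense of Lasry and Lions, because
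\[
\sum_x\delta u(x)\big(s_1(x)-s_2(x)\big)=\int\delta P_\theta\,\delta H_\theta\,\Lambda(d\theta)\le0.
\]

\subsection{Several Industries with General Dynamics}

Theorem \ref{th:general} also applies beyond ladders. Let $X$ be a disjoint union of closed sets $B_1,\dots,B_K$, one for each industry. Firms never change industry, and states in different industries are not comparable. Let $\mathcal S$ consist of the population states that give prescribed positive masses to the $B_k$. Supplies are $H_k(s)=\int_{B_k}q_k\,ds$, with $q_k$ continuous and increasing. The price $P_k(H(s))$ may depend on the supplies of all industries.

\begin{corollary}\label{cor:industries}
Suppose that $G$ is single-valued. Suppose that on each $B_k$ the kernel $Q_s$ is increasing and ergodic, depends on $s$ only through $P_k(H(s))$, and is stochastically increasing in this price. Assume that for all $h\ne h'$ there is $k$ with $h_k\ne h_k'$ and $(h_k-h'_k)(P_k(h)-P_k(h'))\le0$. Then $\mathcal S$ contains at most one MFE.
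\end{corollary}

\begin{proof}
Take two distinct members of $\mathcal S$. If their supplies differ, we can choose $k$ and the labels so that $H_k(s_1)<H_k(s_2)$ and $P_k(H(s_1))\ge P_k(H(s_2))$. Then $B_k$ separates $(s_1,s_2)$. If their supplies agree, so do their kernels. Any $B_k$ on which they differ then separates them in one of the two orders.
\end{proof}

The assumption on prices says that $-P$ is a $P_0$-function \citep{mr}, a notion that goes back to \citet{gn}. It holds whenever $P$ is the gradient of a concave utility function.

\section{Conclusions}

Uniqueness of an MFE does not require a complete order on population states. In ladder games it follows from a comparison of sign changes, which covers interactions of any dimension and all discount factors. The condition is exact among those invariant under relabeling, and the restriction to single steps cannot be relaxed to two.

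Two questions remain open here. For a fixed profit function, without relabeling, we have an exact criterion only in the setting of Theorem \ref{th:mult}. Also, Theorem \ref{th:ladder} does not cover the continuous-state investment dynamics of LW. Theorem \ref{th:mult}(ii) indicates that a result for those dynamics with several markets would have to use more than their monotonicity.

\begin{thebibliography}{99}
\bibitem[Berry et~al.(1995)]{blp} Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile prices in market equilibrium,'' \emph{Econometrica}, 63, 841--890.
\bibitem[Butkovsky(2014)]{butkovsky} Butkovsky, O. (2014): ``On ergodic properties of nonlinear Markov chains and stochastic McKean--Vlasov equations,'' \emph{Theory of Probability and Its Applications}, 58, 661--674.
\bibitem[Cirant and Continelli(2025)]{cc} Cirant, M. and E. Continelli (2025): ``Uniqueness of solutions to MFG systems with large discount,'' arXiv:2510.09280.
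\bibitem[Dong et~al.(2026)]{dlt} Dong, J., B. Light, and X. T. Tong (2026): ``Computing stationary equilibria in measure-dependent Markov systems,'' arXiv:2609.17584.
\bibitem[Gale and Nikaido(1965)]{gn} Gale, D. and H. Nikaido (1965): ``The Jacobian matrix and global univalence of mappings,'' \emph{Mathematische Annalen}, 159, 81--93.
\bibitem[Gantmacher and Krein(2002)]{gk} Gantmacher, F. R. and M. G. Krein (2002): \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised edition, AMS Chelsea.
\bibitem[H\"ofer(2026)]{hofer} H\"ofer, F. (2026): ``Convergence of potential mean-field games via Lyapunov methods,'' arXiv:2604.17639.
\bibitem[Kamae and Krengel(1978)]{kk} Kamae, T. and U. Krengel (1978): ``Stochastic partial ordering,'' \emph{Annals of Probability}, 6, 1044--1049.
\bibitem[Kamae et~al.(1977)]{kko} Kamae, T., U. Krengel, and G. L. O'Brien (1977): ``Stochastic inequalities on partially ordered spaces,'' \emph{Annals of Probability}, 5, 899--912.
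\bibitem[Karlin(1968)]{karlin} Karlin, S. (1968): \emph{Total Positivity}, Vol. I, Stanford University Press.
\bibitem[Karlin and McGregor(1959)]{km} Karlin, S. and J. McGregor (1959): ``Coincidence properties of birth and death processes,'' \emph{Pacific Journal of Mathematics}, 9, 1109--1140.
\bibitem[Lasry and Lions(2007)]{ll} Lasry, J.-M. and P.-L. Lions (2007): ``Mean field games,'' \emph{Japanese Journal of Mathematics}, 2, 229--260.
\bibitem[Light(2023)]{light23} Light, B. (2023): ``Invariant distributions in nonlinear Markov chains with aggregators: Theory, computation, and applications,'' arXiv:2303.15898.
\bibitem[Light(2025)]{light25} Light, B. (2025): ``Computing and learning stationary mean field equilibria with low-dimensional interactions: Algorithms and applications,'' arXiv:2502.12024.
\bibitem[Light and Weintraub(2022)]{lw} Light, B. and G. Y. Weintraub (2022): ``Mean field equilibrium: Uniqueness, existence, and comparative statics,'' \emph{Operations Research}, 70, 585--605; arXiv:1903.02273.
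\bibitem[Milgrom and Shannon(1994)]{ms} Milgrom, P. and C. Shannon (1994): ``Monotone comparative statics,'' \emph{Econometrica}, 62, 157--180.
\bibitem[Mor\'e and Rheinboldt(1973)]{mr} Mor\'e, J. and W. Rheinboldt (1973): ``On P- and S-functions and related classes of $n$-dimensional nonlinear mappings,'' \emph{Linear Algebra and Its Applications}, 6, 45--68.
\bibitem[Neumann(2023)]{neumann} Neumann, B. A. (2023): ``Nonlinear Markov chains with finite state space: Invariant distributions and long-term behaviour,'' \emph{Journal of Applied Probability}, 60, 30--44.
\bibitem[Pakes and McGuire(1994)]{pm} Pakes, A. and P. McGuire (1994): ``Computing Markov-perfect Nash equilibria: Numerical implications of a dynamic differentiated product model,'' \emph{RAND Journal of Economics}, 25, 555--589.
\bibitem[Weintraub et~al.(2008)]{wbv} Weintraub, G. Y., C. L. Benkard, and B. Van Roy (2008): ``Markov perfect industry dynamics with many firms,'' \emph{Econometrica}, 76, 1375--1411.
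\end{thebibliography}

\appendix

\section{Appendix: Extensions}\label{app:ext}

We extend Theorem \ref{th:markets} in two directions.

\textit{Entry and exit.} At the end of each period a firm leaves with probability $\chi\in[0,1)$. It is replaced by an entrant whose state has a fixed law $\nu$. The discount factor $\beta$ includes the probability of survival, so the firm's problem is unchanged. The consistency requirement becomes $s=(1-\chi)sQ_s+\chi\nu$.

\textit{Mixed strategies.} If $G$ is not single-valued, as with indivisible investments, firms may randomize over $G(x,s)$. A population state is then an MFE if it is consistent with the kernel of some such strategy. The distribution need not be unique in this case, since firms may be indifferent, but prices are.

\begin{theorem}\label{th:ext}
Consider a ladder game with entry and exit, profit function \eqref{eq:markets}, and sign consistent markets.

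(i) If $G$ is single-valued, there is a unique MFE.

(ii) Let $\Theta$ be finite with counting measure, and suppose that no minor of $E$ vanishes. Then, with no assumption on $G$, the prices $P_\theta(H_\theta(s))$ are the same in all pure or mixed MFEs.
\end{theorem}

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Sign Changes: Proofs of Proposition \ref{prop:tn} and Theorem \ref{th:markets}}

Set $T(-1)=T(N)=0$, so that $s_1(x)-s_2(x)=T(x-1)-T(x)$ for all $x$.

\begin{lemma}\label{lem:tail}
Let $z(e)=k_0T(e)+k_1(e)\big(T(e)-T(e+1)\big)+k_2(e)\big(T(e)-T(e-1)\big)$, where $k_1>0$ and $k_0,k_2\ge0$. Then $T\tl z$.
\end{lemma}

\begin{proof}
In each maximal block of consecutive edges on which $T>0$, take the last edge at which $T$ attains its maximum over the block. There $z>0$. Apply the same argument to $-T$.
\end{proof}

\begin{lemma}\label{lem:tn}
If $M$ is totally nonnegative, then $Mz\tl z$ for every $z$.
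\end{lemma}

\begin{proof}
Suppose that a pattern $\sigma$ of length $k$ appears in $Mz$ at rows $i_1<\dots<i_k$, but does not appear in $z$. Cut the indices into consecutive, possibly empty, blocks $C_1,\dots,C_k$ by ending $C_j$ just before the next entry of $z$ with sign $\sigma_j$. Since $\sigma$ does not appear in $z$, these blocks cover all indices, and $\sigma_jz\le0$ on $C_j$. Define
\begin{equation}\label{eq:L}
L_{lj}=\sum_{i\in C_j}M(i_l,i)\,|z(i)|,\qquad D=\operatorname{diag}\big(|Mz(i_1)|,\dots,|Mz(i_k)|\big).
\end{equation}
Then $(L+D)\sigma=0$. The matrix $L$ is totally nonnegative, by multilinearity of determinants. But
\begin{equation}\label{eq:det}
\det(L+D)=\sum_{Z\subseteq\{1,\dots,k\}}\det L[Z,Z]\prod_{l\notin Z}D_{ll},
\end{equation}
and the term $Z=\emptyset$ is positive. This is a contradiction.
\end{proof}

We will repeatedly use the following construction. Let $\eta$ be a vector on $X$ with no zero entry, $\sum_x\eta(x)=0$ and $\sum_x|\eta(x)|=1$. For $t\in(0,1)$ put
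\begin{equation}\label{eq:pair}
s_1=|\eta|+t\eta,\qquad s_2=|\eta|-t\eta,\qquad\rho=\frac{1+t}{1-t}.
\end{equation}
These population states have full support, and $s_1/s_2$ equals $\rho$ where $\eta>0$ and $1/\rho$ where $\eta<0$.

\begin{proof}[Proof of Proposition \ref{prop:tn}]
(i) The condition is symmetric in $s_1$ and $s_2$, so assume $s_1\succeq s_2$. Then $w\le0$. If $\Delta(s_1/s_2)$ has a positive entry, we are done. Otherwise $s_1/s_2$ is decreasing, so $s_2\sd s_1$ and $s_2\succeq s_1$. Then $w=0$, while $\Delta(s_1/s_2)\ne0$.

(ii) Let $s_1\ne s_2$ have full support. The vector $\lambda$ from the proof of Theorem \ref{th:ladder} satisfies
\[
\lambda(e)=s_2(e)\big(T(e)-T(e+1)\big)+s_2(e+1)\big(T(e)-T(e-1)\big).
\]
So $T\tl\Delta(s_1/s_2)$ by Lemma \ref{lem:tail}. Also $w\tl-T$ by Lemma \ref{lem:tn}. If $\Delta(s_1/s_2)\tl w$, then $T\tl-T$, so $T=0$ by \eqref{eq:zero}. This contradicts $s_1\ne s_2$.

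(iii) Summation by parts gives $w=-MT$, so sufficiency follows from (ii). Conversely, let $M[I,J]$ be a smallest square submatrix with negative determinant. Let $l$ be its order, and let $\sigma$ be a pattern of length $l$. All minors of order $l-1$ are nonnegative. By Cramer's rule, the $j$th entry of $-M[I,J]^{-1}\sigma$ therefore has sign $\sigma_j$. Let $\tilde T$ equal this vector on $J$ and zero elsewhere. Then $-M\tilde T$ equals $\sigma$ on $I$.

The edges in $J$ cut $X$ into intervals $X_0,\dots,X_l$. Put $\sigma_0=-\sigma_1$. The vector $\tilde T(x-1)-\tilde T(x)$ has sum zero, and on $X_j$ it is not identically zero and its nonzero entries have sign $\sigma_j$. Spread a small part of its mass within each $X_j$ and normalize, to get $\eta$ with sign $\sigma_j$ throughout $X_j$. For the pair \eqref{eq:pair}, $\sigma$ still appears in $w$, and the nonzero entries of $\Delta(s_1/s_2)$ form exactly the pattern $\sigma$. So the alternation condition fails.
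\end{proof}

\begin{proof}[Proof of Theorem \ref{th:markets}]
Fix any $s_1,s_2$. We have $w=\int\delta P_\theta\,\Delta q_\theta\,\Lambda(d\theta)$. By Carath\'eodory's theorem, this is a nonnegative combination of the vectors $\delta P_\theta\,\Delta q_\theta$ over a finite set $\Theta_0$. Since $P_\theta$ is decreasing, $\delta P_\theta$ is a nonpositive multiple of $\delta H_\theta=\sum_e\Delta q_\theta(e)T(e)$. Hence there are $\mu_\theta\ge0$ such that
\begin{equation}\label{eq:M}
w=-MT,\qquad M=E_0\operatorname{diag}(\mu)E_0^{\top},
\end{equation}
where $E_0$ has columns $\Delta q_\theta$, $\theta\in\Theta_0$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
\det M[I,J]=\sum_{\Theta'\subseteq\Theta_0,\ |\Theta'|=|I|}\ \det E_0[I,\Theta']\,\det E_0[J,\Theta']\prod_{\theta\in\Theta'}\mu_\theta .
\end{equation}
Every term is nonnegative by sign consistency. Apply Proposition \ref{prop:tn}(ii) and Theorem \ref{th:ladder}.
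\end{proof}

\subsection{Necessity: Proofs of Theorems \ref{th:nec} and \ref{th:mult}}

The next lemma is a converse to Lemma \ref{lem:revealed}.

\begin{lemma}\label{lem:realize}
Let $X$ be finite, let $u$ be a profit function, and let $s_i$ be invariant for a kernel $Q_i$, $i=1,2$. Put $\bar Q=\frac12(Q_1+Q_2)$ and $v=(I-\beta\bar Q)^{-1}\delta u$. Suppose that $(Q_1-Q_2)v(x)>0$ at every $x$ where the rows of $Q_1$ and $Q_2$ differ. Consider the game with actions $a\in[0,1]$ and transitions $aQ_1(x,\cdot)+(1-a)Q_2(x,\cdot)$. There is a cost $c(x,a)$, quadratic and strictly convex in $a$, for which $G$ is single-valued and both $s_1$ and $s_2$ are MFEs.
\end{lemma}

\begin{proof}
Let $\bar u=\frac12(u(\cdot,s_1)+u(\cdot,s_2))$, and define
\[
c_2=\tfrac{\beta}{2}(Q_1-Q_2)v,\qquad\bar V=(I-\beta\bar Q)^{-1}\big(\bar u+\tfrac12c_2\big),\qquad c_1=\beta(Q_1-Q_2)\bar V.
\]
Where the rows differ, let $c(x,a)=c_1(x)(a-\frac12)+c_2(x)a(a-1)$. Where they agree, $c_2(x)=0$ and we let $c(x,a)=a^2$. The objective in the Bellman equation is strictly concave in $a$, so $G$ is single-valued.

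Put $V_1=\bar V+v/2$ and $V_2=\bar V-v/2$. Then $V_i=u(\cdot,s_i)+\frac12c_2+\beta\bar QV_i$. At a state where the rows differ, the objective with continuation value $V_i$ is
\[
u(x,s_i)+\beta\bar QV_i(x)+c_2(x)\big(\pm(a-\tfrac12)+a(1-a)\big),
\]
with the plus sign for $i=1$. The last bracket has maximum $1/2$, attained at $a=1$ for $i=1$ and at $a=0$ for $i=2$. So $V_i$ solves the Bellman equation at these states, and it plainly does so at the others. Hence $V_i=V(\cdot,s_i)$ and $Q_{s_i}=Q_i$.
\end{proof}

Given $s_1,s_2$ with full support and small numbers $d(1),\dots,d(N)>0$, define ladder kernels $Q_i$ with these probabilities of a fall and with
\begin{equation}\label{eq:rates}
b_i(e)=d(e+1)\,s_i(e+1)/s_i(e).
\end{equation}
Then $s_i$ is invariant for $Q_i$, and $\delta b$ has the signs of $\Delta(s_1/s_2)$. By \eqref{eq:revealed}, Lemma \ref{lem:realize} yields a ladder game in which both are MFEs, provided that
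\begin{equation}\label{eq:match}
\Delta v(e)\,\Delta(s_1/s_2)(e)>0\quad\text{whenever}\quad\Delta(s_1/s_2)(e)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:nec}]
\emph{(i) implies (ii).} By Theorem \ref{th:ladder}, it suffices to show that a relabeling $u$ satisfies the alternation condition. Take distinct $s_1,s_2$ with full support. Put $\nu_i=\gamma s_i$, $r=\nu_1/\nu_2$ and $f=U(\cdot,\nu_1)-U(\cdot,\nu_2)$. Then $w=\Delta(f\circ\alpha)\tl\Delta f$, because the increments of $f\circ\alpha$ are sums of increments of $f$ over successive disjoint sets of edges. If $\nu_1=\nu_2$, then $w=0$ and we are done. Otherwise $\Delta r\ntl\Delta f$, and it is enough to prove $\Delta r\tl\Delta(s_1/s_2)$.

Let $\sigma$ appear in $\Delta r$ at edges $e_1<\dots<e_k$, and put $\sigma_0=-\sigma_1$. Let $y_0=e_1$ and $y_k=e_k+1$. For $0<j<k$, let $y_j$ maximize $\sigma_jr$ on $[e_j+1,e_{j+1}]$. Then $\sigma_j(r(y_j)-r(y_{j-1}))>0$ for $j=1,\dots,k$. Now $r(y_j)$ is a weighted average of $s_1/s_2$ over $\gamma^{-1}(y_j)$. Let $x_j$ maximize $\sigma_js_1/s_2$ on this set. The same strict inequalities then hold for $s_1/s_2$ at $x_0<\dots<x_k$. So $\sigma$ appears in $\Delta(s_1/s_2)$.

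\emph{(ii) implies (i).} Suppose that distinct $\nu_1,\nu_2$ with full support satisfy $\Delta r\tl\Delta f$, with $r$ and $f$ as above. Let $\sigma$ be the longest pattern in $\Delta r$, and let $k$ be its length. Choose $0=z_0<\dots<z_k=n$ such that $\sigma_jr$ is increasing on $[z_{j-1},z_j]$. Choose edges $y_1<\dots<y_k$ with $\sigma_j\Delta f(y_j)>0$.

Let $X$ be the concatenation of disjoint copies $I_j$ of the intervals $\{z_{j-1},\dots,z_j\}$, and let $\gamma:X\to Y$ be the natural map. Let $\alpha$ equal $y_j$ at the first point of $I_j$ and $y_j+1$ on the rest of $I_j$. Both maps are increasing. Obtain $s_i$ from $\nu_i$ by splitting the mass of each duplicated point equally between its copies. Then $\gamma s_i=\nu_i$ and $s_1/s_2=r\circ\gamma$. This ratio is constant across each edge joining two of the $I_j$. On $I_j$, the functions $\sigma_js_1/s_2$ and $\sigma_j\delta u$ are increasing, and the second is not constant.

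Use \eqref{eq:rates} with $d(e+1)=\varepsilon$ for edges inside the $I_j$ and $d(e+1)=\varepsilon'$ for the joining edges. First let $\varepsilon'=0$, so that each $I_j$ is closed under $\bar Q$. With $\bar b=\frac12(b_1+b_2)$, every function $h$ satisfies
\[
\Delta(\bar Qh)(e)=\big(1-\bar b(e)-d(e+1)\big)\Delta h(e)+\bar b(e+1)\Delta h(e+1)+d(e)\Delta h(e-1).
\]
For small $\varepsilon>0$, the right side defines a nonnegative irreducible matrix on the edges inside $I_j$. Since $v=\sum_t\beta^t\bar Q^t\delta u$, we get $\sigma_j\Delta v>0$ on all these edges. By continuity this remains true for small $\varepsilon'>0$. So \eqref{eq:match} holds, and (ii) fails.
\end{proof}

We use Fekete's lemma \citep[p.~59]{karlin} in the following form. Suppose that in an $N\times k$ matrix, $N\ge k$, all minors of order $k-1$ from the first $k-1$ columns are positive, and all minors of order $k$ from consecutive rows are positive. Then all minors of order $k$ are positive.

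\begin{proof}[Proof of Theorem \ref{th:mult}]
\emph{Step 1: population states and prices.} Let $\Theta'$ be a set of $k$ markets and $W$ a set of $k+2$ consecutive states. By general position, the vectors on $W$ orthogonal to $1$ and to all $q_\theta$, $\theta\in\Theta'$, form a line. It is spanned by a vector $\eta_0$ with no zero entry. Extend the signs of $\eta_0$ to $X$ by keeping them constant to the left and to the right of $W$.

Let $f=\sum_{\theta\in\Theta'}\phi_\theta q_\theta$ with all $\phi_\theta\ne0$. Add to $\eta_0$ small masses outside $W$ with the extended signs. The functions $1$ and $q_\theta$, $\theta\in\Theta'$, are linearly independent on $W$. So a small correction on $W$ and a normalization give a vector $\eta$ that has these signs everywhere and satisfies
\[
\sum_x\eta(x)=0,\qquad\sum_x|\eta(x)|=1,\qquad\phi_\theta\sum_xq_\theta(x)\eta(x)<0\quad(\theta\in\Theta').
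\]
For any $t\in(0,1)$, define $s_1,s_2$ by \eqref{eq:pair}. For $\theta\in\Theta'$, let $P_\theta$ be affine with the negative slope $\phi_\theta/\delta H_\theta$. Give the other markets negative slopes close to zero. Then $\delta u$ is as close to $f$ as we wish. The intercepts are arbitrary, so prices can be kept positive.

\emph{Step 2: the case in which $\eta_0$ has at most $k$ sign changes.} Then $\Delta(s_1/s_2)$ is nonzero on at most $k$ edges. By general position, we can choose $f$ so that $\Delta f$ has the sign of $\Delta(s_1/s_2)$ on each of them. Use \eqref{eq:rates} with $d\equiv\varepsilon$. As $\varepsilon\to0$, we have $v\to\delta u/(1-\beta)$. So \eqref{eq:match} holds for small $\varepsilon$, and we obtain a ladder game with two MFEs.

\emph{Step 3: part (i).} Let $\Theta'$ be a smallest set of markets that is not sign consistent. Its size $k$ is at least two, since the $q_\theta$ are increasing. Apply Fekete's lemma to these columns of $E$, changing the signs of the first and last columns if needed. It shows that the minors of order $k$ from consecutive rows do not all have the same sign. So for some $e$, the minors from rows $e,\dots,e+k-1$ and from rows $e+1,\dots,e+k$ have opposite signs.

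Take $W=\{e,\dots,e+k+1\}$. Let $D_i$ be the determinant of the rows $(1,(q_\theta(x))_{\theta\in\Theta'})$ with $x\in W\setminus\{e+i\}$. By Cramer's rule we may take $\eta_0(e+i)=(-1)^iD_i$. Subtracting successive rows shows that the two minors above are $D_{k+1}$ and $D_0$. Hence $\eta_0(e)\eta_0(e+k+1)$ has sign $(-1)^k$, and $\eta_0$ cannot have $k+1$ sign changes. Step 2 applies.

\emph{Step 4: part (ii).} Take any two markets and $W=\{0,1,2,3\}$. By Step 2, we may assume that $\eta_0$ has signs $(-,+,-,+)$. Choose $f$ with $\Delta f(0)>0>\Delta f(1)$, and write $m=|\eta|$. Take $t$ so small that
\[
\kappa:=(\rho-1/\rho)\,m(2)/m(1)<1.
\]
For small $\varepsilon,\omega>0$, define the upward moves of $Q_1$ and $Q_2$ as follows. For $x=0$ and $3\le x<N$, let $Q_i(x,x+1)=\varepsilon$. Let $Q_i(2,3)=\varepsilon\omega$, and
\[
Q_1(1,2)=\varepsilon\omega(1-\kappa),\quad Q_1(1,3)=\varepsilon\omega\kappa,\qquad Q_2(1,2)=\varepsilon\omega,\quad Q_2(1,3)=0.
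\]
The only downward moves are single steps. Their probabilities are chosen to balance the flow across each edge, which makes $s_i$ invariant:
\[
d_i(1)=\varepsilon\frac{s_i(0)}{s_i(1)},\qquad d_i(2)=\varepsilon\omega\frac{s_i(1)}{s_i(2)},\qquad d_i(3)=\frac{\varepsilon\omega\,s_i(2)+Q_i(1,3)\,s_i(1)}{s_i(3)},
\]
and $d_i(x+1)=\varepsilon s_i(x)/s_i(x+1)$ for $x\ge3$. The remaining probability is that of staying put.

For both $i$ we have $d_i(3)=\varepsilon\omega\rho\,m(2)/m(3)$, and $s_1/s_2$ is constant on $\{3,\dots,N\}$. So the kernels differ only in rows $1$ and $2$. These rows satisfy $Q_1(1,\cdot)\sd Q_2(1,\cdot)$ and $Q_2(2,\cdot)\sd Q_1(2,\cdot)$, and
\begin{align*}
(Q_1-Q_2)v(1)&=\varepsilon\,\frac{\rho-1/\rho}{m(1)}\,\big(m(0)\Delta v(0)+\omega\,m(2)\Delta v(2)\big),\\
(Q_1-Q_2)v(2)&=-\varepsilon\omega\,(\rho-1/\rho)\,\frac{m(1)}{m(2)}\,\Delta v(1).
\end{align*}
Choose $\omega$ small and then $\varepsilon$ small. Since $v\to\delta u/(1-\beta)$, both expressions are positive. Lemma \ref{lem:realize} gives a game with two MFEs.

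\emph{Step 5: hypotheses (a)--(d).} In each game constructed above, consider any kernel whose rows are convex combinations of the corresponding rows of $Q_1$ and $Q_2$. For small $\varepsilon$ it is irreducible and aperiodic. It is also increasing, because it stays put with probability close to one, and its only possible long move, from $1$ to $3$, has probability at most that of the move from $2$ to $3$. This gives (a). Hypothesis (c) holds because the $q_\theta$ are increasing, and (d) is part of Lemma \ref{lem:realize}.

For (b), let $s\succeq s'$. Then $u(\cdot,s)-u(\cdot,s')$ is decreasing. By Lemma \ref{lem:revealed},
\[
v':=V(\cdot,s)-V(\cdot,s')=\sum_{t\ge0}\beta^tR^t\big(u(\cdot,s)-u(\cdot,s')\big)
\]
for an increasing kernel $R$, so $v'$ is decreasing. At each $x$ the rows of $Q_s$ and $Q_{s'}$ are stochastically ordered. If they differ, then $(Q_s-Q_{s'})v'(x)>0$ by Lemma \ref{lem:revealed}. Hence $Q_{s'}(x,\cdot)\sd Q_s(x,\cdot)$.
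\end{proof}

\subsection{Extensions: Proof of Theorem \ref{th:ext}}

\begin{proof}
Let $s_1,s_2$ be MFEs, with probabilities $b_i,d_i$ averaged over any randomization. Consistency gives
\[
s_i(e)b_i(e)-s_i(e+1)d_i(e+1)=\frac{\chi}{1-\chi}\sum_{x>e}\big(s_i(x)-\nu(x)\big).
\]
Put $z(e)=s_2(e)\,\delta b(e)-s_2(e+1)\,\delta d(e+1)$. Subtracting the two equations, we obtain
\[
z(e)=\frac{\chi}{1-\chi}T(e)+d_1(e+1)\big(T(e)-T(e+1)\big)+b_1(e)\big(T(e)-T(e-1)\big).
\]
So $T\tl z$ by Lemma \ref{lem:tail}. By its definition, $z$ is positive only on raised edges and negative only on lowered edges.

(i) Lemma \ref{lem:policy}, equation \eqref{eq:M} and Lemma \ref{lem:tn} give $T\tl z\tl w\tl-T$. Hence $T=0$. Existence again follows from Brouwer's theorem.

(ii) Suppose that prices differ in exactly $r\ge1$ markets. Then $T\ne0$. Let $\sigma$ be the longest pattern in $T$, and let it appear in $z$ at $e_1<\dots<e_k$. Say that $\sigma$ \emph{weakly appears} in a vector $y$ if $\sigma_jy(i_j)\ge0$ for some $i_1<\dots<i_k$.

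We first show that $\sigma$ weakly appears in $\Delta v$. By Lemma \ref{lem:revealed}, the right side of \eqref{eq:revealed} is nonnegative, both for the averaged probabilities and for every pair of optimal actions. If $\sigma_j\Delta v(e_j)\ge0$, put $e_j'=e_j$. Otherwise there are two cases.
\begin{itemize}
\item Suppose $\sigma_j\delta b(e_j)>0$. Then the same inequality holds for some pair of optimal actions at $e_j$. For that pair, Assumption \ref{as:ladder}(ii) and \eqref{eq:revealed} force $\sigma_j\Delta v(e_j-1)>0$. Put $e'_j=e_j-1$.
\item If not, then $\sigma_j\delta d(e_j+1)<0$. The same argument at $e_j+1$ gives $\sigma_j\Delta v(e_j+1)>0$. Put $e'_j=e_j+1$.
\end{itemize}
A moved index carries a strict sign, so $e'_j\ne e'_{j+1}$. The inequality $e'_j>e'_{j+1}$ would require $e_{j+1}=e_j+1=:x$, $e'_j=x$ and $e'_{j+1}=x-1$. Both terms on the right of \eqref{eq:revealed} would then be negative at $x$, which is impossible. So $e'_1<\dots<e'_k$, as required.

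Choose $h$ with $\Delta h(e'_j)=\sigma_j$. For $t>0$, the pattern $\sigma$ appears in $\Delta(v+th)$. By Lemmas \ref{lem:resolvent} and \ref{lem:revealed}, it appears in $w+t\Delta(h-\beta Rh)$. Letting $t\to0$, we find that $\sigma$ weakly appears in $w$, say at $i_1<\dots<i_k$.

In \eqref{eq:M}, take $\Theta_0$ to be the $r$ markets whose prices differ, so that all $\mu_\theta$ are positive. By \eqref{eq:cb}, every minor of $M$ of order at most $r$ is positive. Cut the edges into consecutive blocks $C_1,\dots,C_k$ such that $\sigma_jT$ is nonnegative and not identically zero on $C_j$. Define $L$ and $D$ by \eqref{eq:L}, with $T$ in place of $z$. Again $(L+D)\sigma=0$. The minors of $L$ are nonnegative, and those of order at most $r$ are positive.

Let $Z=\{l:w(i_l)=0\}$. The vector $w$ is a nontrivial combination of $r$ columns of $E$, and no minor of $E$ vanishes, so $|Z|<r$. The term of \eqref{eq:det} indexed by $Z$ is therefore positive, and all other terms are nonnegative. This contradicts $(L+D)\sigma=0$.
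\end{proof}

\end{document}
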